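\documentclass[11pt, leqno]{article}
\usepackage{amsmath,latexsym}
\newcommand{\refer}{\par\noindent\hangindent 12pt}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\one}{{\bf 1}}
\newcommand{\mZ}{{\bf Z}}
\newcommand{\mR}{{\bf R}}

\begin{document}
\centerline{\bf TAIL PROBABILITIES OF POISSON MOVING SUMS}
\centerline{\bf BY COUNTING PEAKS}

\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\smallskip A short proof is given of Chan's asymptotic formula for the tail
probability of the largest moving sum in a marked Poisson random field, for
scanning sets of general shape. An elementary inequality compares a maximum
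with a sum over local peaks. Applied to the likelihood ratio, it produces the
asymptotic constant. Applied to the indicator of an exceedance, it produces
the tail probability. One exponential moment controls the error in both
cases, and arithmetic and nonarithmetic marks are treated together. The
occupation measure formula for the constant is then obtained from a
monotonicity argument.

\bigskip
\noindent AMS 2000 {\it subject classifications}. Primary 60F10; secondary
60G55, 60G70.

\smallskip
\noindent {\it Key words and phrases}. Change of measure, local maxima,
marked Poisson process, Pickands constant, scan statistics.

\bigskip\bigskip
{\bf 1. Introduction}. Scan statistics detect clusters by moving a window
over a point pattern and recording the largest total; see Glaz, Naus and
Wallenstein (2001). Their tails were approximated for rectangular windows by
Loader (1991) and Alm (1997). Chan (2007, Theorem 1) found the exact large
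deviation asymptotics for marked Poisson fields and windows of general shape.
That theorem is the subject of this paper.

Chan's proof adapts the double sum method of Pickands (1969) and Qualls and
Watanabe (1973). The domain is cut into blocks, and each block into an
interior and a margin. An overshoot estimate passes from the continuum to a
grid. A second change of measure and a second local limit estimate bound the
probability that two windows both have large sums. Three error sums are then
estimated, and a sparse grid is used to show that the constant is positive.

We replace these steps by a count of peaks, which are small cells whose
maximum beats those of all nearby cells. The tail probability and the expected
maximum of the likelihood ratio are both sums over peaks, up to an error, and
a single use of the local limit theorem shows that the two sums are
proportional. Pairs of cells still occur in the error. But the pairs that
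matter straddle the boundary of the domain, and they are so few that Markov's
inequality suffices. No sharp two-window estimate, overshoot estimate or
division into blocks is needed. Positivity of the constant follows from the
Cauchy--Schwarz inequality.

The ingredients have precedents. The local field and the tilted measure are
Chan's, and the passage from a local limit theorem to a sharp tail is in the
manner of Bahadur and Rao (1960). Siegmund and Yakir (2000) also avoid blocks,
by separating a likelihood ratio into a global and a local term; Zhang, Yakir,
Xia and Siegmund (2016) apply their method to Poisson fields. Counting one
representative of each clump goes back to Aldous (1989) and earlier. Fang and
Siegmund (2016) do this for moving sums in one dimension, using first
exceedances in a slowly growing neighborhood. The first maximum is a standard
representative in the theory of the extremal index; see Hashorva (2021). Our
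contribution is to use one peak inequality for both the tail and the constant,
at a scale where crude error bounds are enough.

Section 2 fixes the notation and describes the local field. Theorem 1 is
proved in Section 3. Section 4 gives a short proof of Chan's second expression
for the constant, and is not needed for Theorem 1. The convergence to the
local field, which Chan (2007) uses without proof, is verified in the Appendix.

\bigskip
{\bf 2. Notation, assumptions and the local field}. Write $\sigma_k$ for
$k$-dimensional volume and let $J=[0,1]^d$. Let $B$ and $D$ be bounded Jordan
measurable Borel subsets of $\mR^d$ with positive volume, and put
$b=\sigma_d(B)$. We adopt Chan's assumption on $B$, spelled out as follows.
The boundary $\partial B$ is a finite union of compact smooth
$(d-1)$-dimensional submanifolds, possibly with boundary, and almost every
$\bt\in\partial B$ has an outward unit normal $\bn_\bt$. This means that for
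each $\epsilon>0$ and all sufficiently small $\bw$,
$$\bt+\bw\in B \mbox{ if } \bn_\bt\cdot\bw<-\epsilon\|\bw\|,\qquad
\bt+\bw\notin B \mbox{ if } \bn_\bt\cdot\bw>\epsilon\|\bw\|. \leqno(2.1)$$
Let $N(a)$ be the set of points within distance $a$ of $\partial B$. A
translation of length at most $a$ does not change whether a point outside
$N(a)$ is covered by $B$. The Minkowski content of a compact rectifiable set
equals its area (Federer (1969), 3.2.39), that is,
$$\sigma_d(N(a))\sim 2a\,\sigma_{d-1}(\partial B)<\infty \mbox{ as } a\to0.
\leqno(2.2)$$
Compactness of the submanifolds is used only to obtain (2.2).

Under $P$, let $\{(\bt_i,X_i)\}$ be a Poisson process on $\mR^d\times\mR$ with
intensity $\lambda\,d\bt\,F(dx)$, where $\lambda\geq1$, and let
$S(A)=\sum_{\bt_i\in A}X_i$. Probability spaces are taken complete, so that
the suprema below are measurable. The mark distribution $F$ has mean $\mu$ and
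charges $(0,\infty)$. Its moment generating function $M$ is finite precisely
on an open interval $\Theta$ containing 0. Fix $c>\max\{0,\mu b\}$, let
$\theta>0$ solve $bM'(\theta)=c$, and put
$$I=\theta c-b[M(\theta)-1],\qquad
\Lambda=Ee^{\theta S(B)}=e^{\lambda b[M(\theta)-1]}.$$
If $F$ is arithmetic with span $\eta$, let $\Gamma=\eta\mZ$ and
$\chi=(1-e^{-\theta\eta})/\eta$. Otherwise let $\Gamma=\mR$ and $\chi=\theta$.

We use two standard facts about a Poisson process with intensity $\nu$ and a
function $f$ with $\int|e^f-1|\,d\nu<\infty$. First,
$E\exp\sum f=\exp\int(e^f-1)\,d\nu$, the sum being over the points (Campbell's
formula). Second, weighting the law by a multiple of $\exp\sum f$ gives a
Poisson process with intensity $e^f\nu$. In particular, under
$dQ=\Lambda^{-1}e^{\theta S(B)}dP$ the intensity is multiplied by
$e^{\theta x}$ on $B\times\mR$ and is unchanged elsewhere.

Let $\{(\bs_i,y_i,x_i)\}$ be a Poisson process on
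$\partial B\times\mR\times\mR$ with intensity
$$e^{\theta x\one\{y<0\}}\,\sigma_{d-1}(d\bs)\,dy\,F(dx), \leqno(2.3)$$
and write $\bn_i=\bn_{\bs_i}$. Chan's local field is
$$Y(\bu)=\sum_i x_i\,[\one\{y_i<\bn_i\cdot\bu\}-\one\{y_i<0\}],\qquad
\bu\in\mR^d. \leqno(2.4)$$
Define
$$H_m=E\exp\Big\{\theta\sup_{\bu\in mJ}Y(\bu)\Big\},\qquad K_m=H_m/\chi.$$
Writing the expectation as an integral or a sum of tail probabilities shows
that $K_m$ is the constant in (3.4) of Chan (2007).

\medskip {\sc Lemma} 1. {\it Let $T\subset\mR^d$ be compact and nonempty, and
let $V(T)=\sup_{\bu\in T}[S(\bu/\lambda+B)-S(B)]$.

{\rm (a)} Under $Q$, as $\lambda\to\infty$, $V(T)$ converges in distribution
to $\sup_TY$, and $e^{\theta V(T)}$ is uniformly integrable.

{\rm (b)} If $T$ is a cube, then almost surely $Y$ takes finitely many values
on $T$, each on a set of positive volume.}

\medskip The proof is in the Appendix. Part (b) is used only in Section 4.

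\bigskip
{\bf 3. The asymptotic tail probability}. For $\bj\in\mZ^d$, let
$$W_\bj=\sup_{\bu\in\bj+J}S(\bu/\lambda+B),\qquad
L_\bj=e^{\theta W_\bj}/\Lambda.$$
Thus $L_\bj$ is the largest likelihood ratio in the cell $(\bj+J)/\lambda$.
These fields are stationary under $P$, and $EL_\bj\geq1$. Below, $C$ and
$\gamma$ are positive constants depending only on $B$, $F$ and $c$, and $C$
may change from line to line.

\medskip {\sc Lemma} 2. {\it For all $\bj\in\mZ^d$,
$E\sqrt{L_\bo L_\bj}\leq C\exp\{-\gamma\min(\|\bj\|,\lambda)\}$.}

\medskip {\sc Proof}. Let $\bv=\bj/\lambda$ and
$N=N(\sqrt d/\lambda)\cup[\bv+N(\sqrt d/\lambda)]$. Then
$\theta(W_\bo+W_\bj)/2\leq\sum_if(\bt_i,X_i)$, where
$$f(\bt,x)=\theta x\,[\one_B(\bt)+\one_{\bv+B}(\bt)]/2
\mbox{ for } \bt\notin N,\qquad f(\bt,x)=\theta x^+ \mbox{ for } \bt\in N.$$
By (2.2), $\lambda\sigma_d(N)\leq C$. Using the first formula for $f$ on $N$
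as well therefore changes the exponent in Campbell's formula by at most $C$.
With $\phi(\bv)=\sigma_d(B\setminus(\bv+B))$, we get
$$\begin{aligned}
\log E\sqrt{L_\bo L_\bj}
&\leq C+\lambda[b-\phi(\bv)][M(\theta)-1]
+2\lambda\phi(\bv)[M(\theta/2)-1]-\log\Lambda\\
&=C-\lambda\phi(\bv)\,E(e^{\theta X_1/2}-1)^2.
\end{aligned}$$
Since $2\phi(\bv)$ is the $L_1$ distance between $\one_B$ and $\one_{\bv+B}$,
we have $\phi(k\bv)\leq k\phi(\bv)$ for positive integers $k$. Also
$\phi(k\bv)=b$ once $k\|\bv\|>{\rm diam}\,B$. The least such $k$ gives
$\phi(\bv)\geq b\min(\|\bv\|,1)/(1+{\rm diam}\,B)$. $\Box$

\medskip Say that $\bi$ {\it beats} $\bj$ if $W_\bi>W_\bj$, or if
$W_\bi=W_\bj$ and $\bi$ precedes $\bj$ lexicographically. Put
$r=\lambda^{1/4}$, and call $\bi$ a {\it peak} if it beats every other $\bj$
with $\|\bj-\bi\|\leq r$. Let $G_\bi$ be the event that $\bi$ is a peak. For
$A\subset\mZ^d$, let $\partial A$ be the set of points of $A$ that have a
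nearest neighbor outside $A$.

\medskip {\sc Lemma} 3. {\it Let $A\subset\mZ^d$ be finite and nonempty, and
let $g$ be nondecreasing with $0\leq g(w)\leq e^{\theta w}/\Lambda$. Then
$$\Big|E\max_{\bi\in A}g(W_\bi)-\#A\cdot E[g(W_\bo);G_\bo]\Big|
\leq C\{\#\partial A+(\#A)^2e^{-\gamma r}\}. \leqno(3.1)$$}

{\sc Proof}. Exactly one point of $A$, the winner, beats all the others. If
$\bi\in A$ is the winner but not a peak, it is beaten by some $\bj\notin A$
with $\|\bj-\bi\|\leq r$. If $\bi$ is a peak but not the winner, it is beaten
by some $\bj\in A$ with $\|\bj-\bi\|>r$. In both cases
$g(W_\bi)\leq L_\bi\leq\sqrt{L_\bi L_\bj}$. Hence
$$\Big|\max_{\bi\in A}g(W_\bi)-\sum_{\bi\in A}g(W_\bi)\one_{G_\bi}\Big|
\leq\sum_{\substack{\bi\in A,\ \bj\notin A\\ \|\bj-\bi\|\leq r}}
\sqrt{L_\bi L_\bj}
+\sum_{\substack{\bi,\bj\in A\\ \|\bj-\bi\|>r}}\sqrt{L_\bi L_\bj}.$$
Take expectations and use stationarity and Lemma 2. The last sum contributes
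at most $C(\#A)^2e^{-\gamma r}$. If $\bi\in A$ and $\bi+\bk\notin A$, then the
translate by $\bi$ of a fixed shortest lattice path from $\bo$ to $\bk$ meets
$\partial A$ before its end. So there are at most $\|\bk\|_1\#\partial A$ such
$\bi$, and the other sum contributes at most
$C\#\partial A\sum_\bk\|\bk\|_1e^{-\gamma\|\bk\|}$. $\Box$

\medskip From now on $z=z_\lambda\in\Gamma$ is a level with $z-\lambda c$
bounded. Put $x_\lambda=\theta(\lambda c-z)$, so that
$\Lambda e^{-\theta z}=e^{-\lambda I+x_\lambda}$, and let
$$\psi=\chi^{-1}[2\pi\lambda bM''(\theta)]^{-1/2}\Lambda e^{-\theta z},\qquad
\kappa_\lambda=E[L_\bo;G_\bo].$$

We shall need the local limit theorem in the following form. Let $S_n$ be a
sum of $n$ i.i.d.\ variables with mean $a$ and variance $s^2\in(0,\infty)$.
Suppose their law is carried by $\Gamma$ but by no coset of a smaller closed
subgroup. Then for each $h>0$, uniformly in $y\in\Gamma$ as $n\to\infty$,
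$$\sqrt{2\pi ns^2}\,\Pr\{y\leq S_n\leq y+h\}
=\ell(h)\,e^{-(y-na)^2/(2ns^2)}+o(1). \leqno(3.2)$$
Here $\ell(h)=h$ if $\Gamma=\mR$ (Stone (1965)), and
$\ell(h)=\eta(1+\lfloor h/\eta\rfloor)$ if $\Gamma=\eta\mZ$ (Feller (1971),
Section XV.5). In both cases
$\int_0^\infty\theta e^{-\theta h}\ell(h)\,dh=1/\chi$.

\medskip {\sc Lemma} 4. {\it As $\lambda\to\infty$,
$P(\{W_\bo\geq z\}\cap G_\bo)=\psi\,[\kappa_\lambda+o(1)]$.}

\medskip {\sc Proof}. Let $N=N(2r/\lambda)$, so that $\lambda\sigma_d(N)=O(r)$.
For large $\lambda$, every window that enters the definition of $G_\bo$
contains $B\setminus N$ and lies in $B\cup N$. Choose a Borel set
$B_0\subset B\setminus N$ such that $n=\lambda\sigma_d(B_0)$ is an integer and
$n=\lambda b-O(r)$. Write $W_\bo=S_n+U$ with $S_n=S(B_0)$. The event $G_\bo$
involves only differences $W_\bj-W_\bo$, from which $S_n$ cancels. Hence
$(U,\one_{G_\bo})$ is independent of $S_n$. Moreover, $|U|$ is at most the sum
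of the $|X_i|$ over $(B\cup N)\setminus B_0$, so $E_Q|U|=O(r)$.

Under $Q$, $S_n$ is a sum of $n$ i.i.d.\ compound Poisson variables with
L\'evy measure $e^{\theta x}F(dx)$, mean $M'(\theta)$ and variance
$M''(\theta)$. Their law has an atom at 0, so a coset that carries it is a
subgroup that carries $F$. Thus (3.2) applies. For $y\in\Gamma$, define
$$\begin{aligned}
\rho(y)&=\chi\sqrt{2\pi nM''(\theta)}\;E_Q[e^{-\theta(S_n-y)};S_n\geq y]\\
&=\chi\int_0^\infty\theta e^{-\theta h}\sqrt{2\pi nM''(\theta)}\;
Q\{y\leq S_n\leq y+h\}\,dh.
\end{aligned}$$
By (3.2) for one fixed interval length, the integrand is at most
$C(1+h)e^{-\theta h}$. So $\rho\leq C$, and by (3.2) and dominated
convergence, $\rho(y)\to1$ uniformly for $|y-nM'(\theta)|\leq\lambda^{1/3}$.
Since $z-nM'(\theta)=O(r)$ and $E_Q|U|=O(r)$, it follows that
$\rho(z-U)\to1$ in $Q$-probability. By the uniform integrability in Lemma 1,
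$$E[L_\bo|\rho(z-U)-1|]=E_Q[e^{\theta V(J)}|\rho(z-U)-1|]\to0. \leqno(3.3)$$
Undoing the change of measure in the definition of $\rho$ gives
$$P\{S_n\geq y\}=\chi^{-1}[2\pi nM''(\theta)]^{-1/2}
e^{-\theta y}\rho(y)\,Ee^{\theta S_n}.$$
Put $y=z-U$ and integrate over $G_\bo$. By independence,
$$P(\{W_\bo\geq z\}\cap G_\bo)=(\lambda b/n)^{1/2}\,\psi\,
E[L_\bo\,\rho(z-U);G_\bo].$$
The lemma follows from (3.3), since $n\sim\lambda b$ and
$\kappa_\lambda\leq EL_\bo\leq C$ by Lemma 2. $\Box$

\medskip {\sc Theorem} 1 (Chan). {\it The limit
$K=\lim_{m\to\infty}m^{-d}K_m$ exists and $0<K<\infty$. For any levels
$z\in\Gamma$ with $z-\lambda c$ bounded, as $\lambda\to\infty$,
$$P\Big\{\sup_{\bv\in D}S(\bv+B)\geq z\Big\}\sim
[2\pi bM''(\theta)]^{-1/2}e^{-\lambda I+x_\lambda}\lambda^{d-1/2}
\sigma_d(D)K. \leqno(3.4)$$}

{\sc Remark}. For the probability of reaching $\lambda c$, take $z=\lambda c$
if $F$ is nonarithmetic and $z=\eta\lceil\lambda c/\eta\rceil$ if $F$ is
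arithmetic. Chan (2007) defines $x_\lambda$ with
$\eta\lfloor\lambda c/\eta\rfloor$ instead. That is the level actually used in
(3.5) of that paper, and it is also covered by (3.4) above. For the event of
reaching $\lambda c$ itself, the floor must be read as a ceiling.

\medskip {\sc Proof of Theorem} 1. Let $A_m=\{0,\ldots,m-1\}^d$. By Lemma 1,
$$E\max_{\bi\in A_m}L_\bi=E_Qe^{\theta V(mJ)}\to H_m
\mbox{ as } \lambda\to\infty.$$
Lemma 3 with $A=A_m$ and $g(w)=e^{\theta w}/\Lambda$ therefore gives
$$\limsup_{\lambda\to\infty}|\kappa_\lambda-m^{-d}H_m|\leq C/m
\mbox{ for every } m.$$
So every limit point of the bounded family $\kappa_\lambda$ is the limit of
$m^{-d}H_m$. Hence $\kappa_\lambda$ and $m^{-d}H_m$ converge to the same
finite number $H$, and $K=H/\chi$. As $H_m$ increases with $m$, it does not
matter whether $m$ is restricted to the integers.

With all indices in $A_m$, we have
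$\sum L_\bi\leq(\max L_\bi)^{1/2}\sum L_\bi^{1/2}$. By the Cauchy--Schwarz
inequality and Lemma 2, for $\lambda\geq m\sqrt d$,
$$m^{2d}\leq\Big(E\sum L_\bi\Big)^2\leq E\max L_\bi\cdot
\sum_{\bi,\bj}E\sqrt{L_\bi L_\bj}\leq Cm^dE\max L_\bi.$$
Thus $m^{-d}H_m\geq1/C$, and $H>0$.

Now let $D'$ be a finite union of cubes and let $A=\mZ^d\cap\lambda D'$. Then
$\#A\sim\lambda^d\sigma_d(D')$ and $\#\partial A=O(\lambda^{d-1})$. Apply
Lemma 3 with $g(w)=\Lambda^{-1}e^{\theta z}\one\{w\geq z\}$, multiply by
$\Lambda e^{-\theta z}=O(\lambda^{1/2}\psi)$, and use Lemma 4. This gives
$$P\Big\{\max_{\bi\in A}W_\bi\geq z\Big\}
=\#A\cdot\psi\,[\kappa_\lambda+o(1)]+O(\lambda^{d-1/2}\psi)
\sim\lambda^d\sigma_d(D')\,\psi H. \leqno(3.5)$$
Since $D$ is Jordan measurable, we can choose $D'$ compact and inside the
interior of $D$, or with interior containing the closure of $D$, and in either
case with volume as close to $\sigma_d(D)$ as we wish. For large $\lambda$, the
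cells indexed by $A$ lie in $D$ in the first case and cover $D$ in the second.
So the probability in (3.4) is asymptotic to $\lambda^d\sigma_d(D)\psi H$,
which is the right-hand side of (3.4). $\Box$

\bigskip
{\bf 4. The constant as an occupation functional}. For a set $T$ containing
$\bo$, let
$$\Psi(T)=\frac{1-\exp(\theta\sup\{Y(\bu):\bu\in T,\ Y(\bu)<0\})}
{\sigma_d(\{\bu\in T:Y(\bu)=0\})},$$
where $\sup\emptyset=-\infty$. The next result is Theorem 2 of Chan (2007).
We keep the telescoping sum used there, but apply it directly to $Y$. The
shift identity (4.1) is of the kind used for Pickands constants by Dieker and
Yakir (2014) and Hashorva (2018).

\medskip {\sc Theorem} 2 (Chan). {\it $K=\chi^{-1}E\Psi(\mR^d)$.}

\medskip {\sc Proof}. Fix $\bu$ and let $Y_\bu=Y(\bu+\cdot)-Y(\bu)$. Since
$E_Qe^{\theta V(\{\bu\})}=1$, Lemma 1 gives $Ee^{\theta Y(\bu)}=1$. Weighting
by $e^{\theta Y(\bu)}$ replaces $\one\{y<0\}$ in (2.3) by
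$\one\{y<\bn_\bs\cdot\bu\}$. The substitution $y'=y-\bn_\bs\cdot\bu$ restores
(2.3) and puts $Y_\bu$ in the form (2.4). Hence, if $\Psi_\bu$ denotes $\Psi$
computed from $Y_\bu$,
$$E[e^{\theta Y(\bu)}\Psi_\bu(T)]=E\Psi(T). \leqno(4.1)$$
Let $a_1>\cdots>a_k$ be the values of $Y$ on $mJ$, and let $a_{k+1}=-\infty$.
By Lemma 1(b), we may integrate over each level set in turn to get
$$\int_{mJ}e^{\theta Y(\bu)}\Psi_\bu(mJ-\bu)\,d\bu
=\sum_{l=1}^k(e^{\theta a_l}-e^{\theta a_{l+1}})=e^{\theta a_1}.$$
Taking expectations, using (4.1) and substituting $\bu=m\bw$ gives
$$m^{-d}H_m=\int_JE\Psi(m(J-\bw))\,d\bw.$$
For $\bw$ in the interior of $J$, the sets $m(J-\bw)$ increase to $\mR^d$, so
$\Psi(m(J-\bw))$ decreases to $\Psi(\mR^d)$. As $H_1<\infty$, dominated
convergence completes the proof. $\Box$

\bigskip
\centerline{\sc Appendix: Proof of Lemma 1}

\bigskip Choose $R>0$ with $\|\bu\|\leq R$ on $T$, and let $N=N(R/\lambda)$.
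Only the points in $N$ affect $V(T)$, and
$$V(T)\leq\sum_{\bt_i\in N\setminus B}X_i^++\sum_{\bt_i\in N\cap B}X_i^-.$$
Since $\Theta$ is open, there is $\beta>\theta$ with $\beta$ and
$\theta-\beta$ in $\Theta$. By Campbell's formula,
$\log E_Qe^{\beta V(T)}\leq\lambda\sigma_d(N)[M(\beta)+M(\theta-\beta)]$, which
is bounded by (2.2). This proves uniform integrability.

Next we place the points in $N$ in normal coordinates. Let
$\Phi(\bs,y)=\bs+y\bn_\bs/\lambda$, a map from $\partial B\times[-R,R]$ into
$N$. By (2.1), $\bn_\bs$ is orthogonal to any smooth piece of $\partial B$
that has $\bs$ in its interior. Given $\epsilon>0$, we can therefore cover
$\partial B$, up to area $\epsilon$, by finitely many disjoint compact sets,
each lying in the interior of one piece and such that $\bn_\bs$ agrees on it
with a smooth normal field. Over their union, by the tubular neighborhood
theorem, $\Phi$ is one-to-one for large $\lambda$ and has Jacobian
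$[1+o(1)]/\lambda$ uniformly. So the image of $\sigma_{d-1}(d\bs)\,dy$ under
$\Phi$ and the measure $\lambda\,d\bt$ on $N$ share a part of mass at least
$2R[\sigma_{d-1}(\partial B)-\epsilon]-o(1)$. By (2.2), each has total mass
$2R\sigma_{d-1}(\partial B)+o(1)$. Their total variation distance thus tends
to 0.

By (2.1), $\one_B(\Phi(\bs,y))\to\one\{y<0\}$ almost everywhere. Hence the
image of (2.3), restricted to $|y|\leq R$, is within $o(1)$ in total variation
of the $Q$-intensity on $N\times\mR$. The two Poisson processes can then be
coupled to agree with probability tending to 1. We may therefore suppose that
the points in $N$ are $(\Phi(\bs_i,y_i),x_i)$, $1\leq i\leq k$, where
$(\bs_i,y_i,x_i)$ are the points of (2.3) with $|y_i|\leq R$. The case $k=0$ is
trivial, so let $k\geq1$.

To each $\bu\in T$ attach two patterns in $\{-1,1\}^k$. The $i$th sign of the
first is $+1$ when $\Phi(\bs_i,y_i)\in\bu/\lambda+B$, and the $i$th sign of the
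second is $+1$ when $y_i<\bn_i\cdot\bu$. Apply (2.1) with
$\bw=(y_i\bn_i-\bu)/\lambda$. For any $\delta>0$ and all large $\lambda$, the
two $i$th signs agree at every $\bu\in T$ with
$|\bn_i\cdot\bu-y_i|\geq\delta$. For a pattern $\be$, put
$$\delta_\be=\max_{\bu\in T}\,\min_{1\leq i\leq k}e_i(\bn_i\cdot\bu-y_i).$$
Adding $h\be$ to $(y_1,\ldots,y_k)$ lowers $\delta_\be$ by $h$. Given $k$ and
the $\bs_i$, the vector $(y_1,\ldots,y_k)$ has a density, so
$\delta_\be\neq0$ almost surely.

If $\delta_\be>0$, then for large $\lambda$ both patterns equal $\be$ at a
maximizing $\bu$. If $\delta_\be<0$, then every $\bu\in T$ has an $i$ with
$e_i(\bn_i\cdot\bu-y_i)\leq\delta_\be$, so for large $\lambda$ neither pattern
equals $\be$ anywhere on $T$. The same patterns thus occur in both senses.
Also $\one_B(\Phi(\bs_i,y_i))=\one\{y_i<0\}$ for large $\lambda$. It follows
from (2.4) that, almost surely, $V(T)=\sup_TY$ for all large $\lambda$. This
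proves (a).

Finally, each value of $Y$ on $T$ comes from a pattern $\be$ with
$\delta_\be>0$, and this pattern occurs on a nonempty relatively open subset
of $T$. This proves (b). $\Box$

\bigskip
\centerline{\sc References}
\medskip

\refer {\sc Aldous, D.} (1989). {\it Probability Approximations via the
Poisson Clumping Heuristic}. Springer, New York.

\refer {\sc Alm, S.E.} (1997). On the distribution of scan statistics of a
two-dimensional Poisson process. {\it Adv. Appl. Probab.} {\bf 29} 1--18.

\refer {\sc Bahadur, R.R.} and {\sc Ranga Rao, R.} (1960). On deviations of the
sample mean. {\it Ann. Math. Statist.} {\bf 31} 1015--1027.

\refer {\sc Chan, H.P.} (2007). Maxima of moving sums in a Poisson random
field. arXiv:0708.2764.

\refer {\sc Dieker, A.B.} and {\sc Yakir, B.} (2014). On asymptotic constants
in the theory of extremes for Gaussian processes. {\it Bernoulli} {\bf 20}
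1600--1619.

\refer {\sc Fang, X.} and {\sc Siegmund, D.} (2016). Poisson approximation for
two scan statistics with rates of convergence. {\it Ann. Appl. Probab.}
{\bf 26}. arXiv:1403.4692.

\refer {\sc Federer, H.} (1969). {\it Geometric Measure Theory}. Springer,
New York.

\refer {\sc Feller, W.} (1971). {\it An Introduction to Probability Theory and
its Applications}, Vol. 2. Wiley, New York.

\refer {\sc Glaz, J., Naus, J.} and {\sc Wallenstein, S.} (2001). {\it Scan
Statistics}. Springer, New York.

\refer {\sc Hashorva, E.} (2018). Representations of max-stable processes via
exponential tilting. {\it Stochastic Process. Appl.} {\bf 128}.
arXiv:1605.03208.

\refer {\sc Hashorva, E.} (2021). On extremal index of max-stable random
fields. {\it Lith. Math. J.} {\bf 61}. arXiv:2003.00727.

\refer {\sc Loader, C.} (1991). Large-deviation approximations to the
distribution of scan statistics. {\it Adv. Appl. Probab.} {\bf 23} 751--771.

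\refer {\sc Pickands, J.} (1969). Upcrossing probabilities for stationary
Gaussian processes. {\it Trans. Amer. Math. Soc.} {\bf 145} 51--73.

\refer {\sc Qualls, C.} and {\sc Watanabe, H.} (1973). Asymptotic properties of
Gaussian random fields. {\it Trans. Amer. Math. Soc.} {\bf 177} 155--171.

\refer {\sc Siegmund, D.} and {\sc Yakir, B.} (2000). Tail probabilities for
the null distribution of scanning statistics. {\it Bernoulli} {\bf 6}
191--213.

\refer {\sc Stone, C.} (1965). A local limit theorem for nonlattice
multi-dimensional distribution functions. {\it Ann. Math. Statist.} {\bf 36}
546--551.

\refer {\sc Zhang, N.R., Yakir, B., Xia, L.C.} and {\sc Siegmund, D.} (2016).
Scanning a Poisson random field for local signals. arXiv:1406.3258.

\end{document}
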